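\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\gk}{{\mathfrak k}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\LST}{{\rm LST}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Inc}{{\rm Inc}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sd}{\mathbin{\triangle}}
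\newcommand{\step}[2]{\begin{enumerate}\item[$(*)_{#1}$] #2\end{enumerate}\noindent}

\begin{document}

\title[Maximal failures of sequence compactness]{Maximal Failures of Sequence Compactness in A.E.C. with Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that in an a.e.c. with amalgamation an increasing chain of types may have no upper bound, which answers a question of Baldwin. The failure can be maximal even in a tame class. For each $\theta\ge\aleph_0$ there is an a.e.c. with amalgamation, JEP and $\LST$-number $\theta$, whose types are determined by their countable restrictions, and which is compact for chains of regular length $\kappa>\aleph_0$ only if $\kappa$ carries a uniform $\theta^+$-complete ultrafilter. Hence eventual compactness of types, even for tame classes with amalgamation, is equivalent to a proper class of almost strongly compact cardinals. We also answer a question of Shelah on compactness spectra. Unless there is a proper class of measurable cardinals, the lengths at which compactness fails in an a.e.c. with amalgamation can form any $\Sigma_2$-definable class of uncountable regular cardinals, and no other class.
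\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The types of an abstract elementary class (a.e.c.) are orbits rather than sets of formulas, see \cite{Sh:h}, \cite{Bal}. So an increasing chain of types might have two upper bounds, which is a failure of locality, or it might have none. Our subject is the second possibility.

\begin{definition}\label{z1}
Let $\gk$ be an a.e.c. and $\kappa$ a regular cardinal.

\noindent 1) $\gk$ is $(\lambda,\kappa)$-\emph{compact} (sequence-compact, in \cite{Sh:932}) when the following holds. Let $\langle M_\alpha:\alpha\le\kappa\rangle$ be $\le_\gk$-increasing continuous with $\|M_\alpha\|\le\lambda$ for $\alpha<\kappa$, and let $p_\alpha\in\mathscr S^{<\omega}(M_\alpha)$ satisfy $p_\beta\rest M_\alpha=p_\alpha$ for $\alpha<\beta<\kappa$. Then some $p\in\mathscr S^{<\omega}(M_\kappa)$ extends every $p_\alpha$.

\noindent 2) $\gk$ is $\kappa$-\emph{compact} when this holds for all $\lambda$. Let $\Inc(\gk)$ be the class of regular $\kappa$ for which $\gk$ is not $\kappa$-compact.

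\noindent 3) The types of $\gk$ are \emph{countably determined} when two sequences, of any length, have the same type over $M$ as soon as their corresponding countable subsequences have the same type over every countable $M'\le_\gk M$. This is a strong form of tameness \cite{GV} and of type shortness \cite{Bo}.
\end{definition}

Amalgamation implies $\aleph_0$-compactness. If in addition types are determined by their restrictions to finite sets, then they are local, and this gives $\kappa$-compactness for every $\kappa$; see \cite[Ch.~11]{Bal}. In the other direction, Baldwin and Shelah \cite[3.3]{BlSh:862} used diamonds to obtain, consistently, a class with amalgamation which fails compactness at $\aleph_1$ or at $\aleph_2$. Shelah \cite[1.3]{Sh:932} found a class with amalgamation in which locality fails at every regular cardinal at which it can fail. Boney and Unger \cite{BU} developed that example into a proof that ``every a.e.c. is tame'' is a large cardinal axiom. For compactness, \cite[\S2]{Sh:932} gets maximal failure only by giving up amalgamation. Two problems are recorded there.

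\begin{question}\label{z2}
1) (Baldwin) Does ZFC prove that compactness of types fails in some a.e.c. with amalgamation and JEP?

\noindent 2) (Shelah, \cite[2.3]{Sh:932}) For such a class, how complicated can the class of compact $\kappa$ be? Can it be an arbitrary second order definable class?
\end{question}

In \S1 we answer the first question by a class whose types are countably determined and in which compactness fails wherever it can, see Theorem \ref{e7}. For $\theta=\aleph_0$ it is axiomatized in $\bbL_{\omega_1,\omega}$ and fails already on an $\omega_1$-chain of countable models. In general its compactness at uncountable lengths is equivalent, cardinal by cardinal, to that of $\bbL_{\theta^+,\omega}$. So amalgamation and tameness together do not lower the large cardinal needed for compactness, see \ref{e9}. In \S2 we get maximal failure in a class with amalgamation which admits intersections, the setting of \cite{BlSh:862} and \cite[\S1]{Sh:932}. In \S3 we answer the second question by determining all the classes $\Inc(\gk)$, provided that the measurable cardinals form a set, see \ref{c5}. Some such proviso is necessary. Tameness is claimed only in \S1.

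The main device is to attach to an element $t$ a tree of representatives, neighbours differing by an elementary change. The type of $t$ records only the resulting equivalence class, and since a tree has no cycles the changes do not obstruct amalgamation. Several other ingredients are borrowed. Reading an ultrafilter off the functions from $\kappa$ to $\theta$, and the use of the group of finite subsets of $\theta$ for this, come from \cite{Sh:932}. Torsors are used as in \cite{HaSh:323} and \cite{Sh:932}. The computation in \S2 is suggested by the non-vanishing of higher derived limits \cite{Mi}. The maximal models in \S3 are those of the Rabin--Keisler argument \cite[\S6.4]{CK}.

\begin{convention}\label{z3}
Equality of types is the least equivalence relation on triples such that $\tp(\bar a,M,N)=\tp(h(\bar a),M,N')$ for every $\le_\gk$-embedding $h:N\to N'$ over $M$. Under amalgamation it is witnessed by a single amalgam. All the classes that we construct are ordered by the substructure relation. We allow the empty model, so that JEP follows from amalgamation; it may be deleted afterwards. A \emph{tree} is a non-empty connected graph without cycles.
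\end{convention}

\section{A tame a.e.c. with maximal failure of being compact}

Fix $\theta\ge\aleph_0$.

\begin{definition}\label{e1}
1) A $\theta$-\emph{system} is a set $P$ with arbitrary two-place relations $R_{i,j}$ $(i,j<\theta)$. For a colouring $f:P\to\theta$ its set of \emph{conflicts} is
\[
\Gamma_f=\{(x,y)\in P^2: x\,R_{f(x),f(y)}\,y\}.
\]
2) For colourings $f,g$, let $f\approx g$ mean that $\Gamma_f\cap D^2=\Gamma_g\cap D^2$, where $D=\{x:f(x)\ne g(x)\}$. Let $\sim$ be the transitive closure of $\approx$. Both relations are preserved by restriction to a subset of $P$.

\noindent 3) $\Lambda\subseteq P^2$ is \emph{finitely chromatic} when $P$ can be partitioned into finitely many sets $X$ satisfying $\Lambda\cap X^2=\emptyset$.
\end{definition}

\begin{claim}\label{e2}
1) If $\Lambda$ is finitely chromatic on every countable subset of $P$, then it is finitely chromatic.

\noindent 2) $f\sim g$ iff $\Gamma_f\sd\Gamma_g$ is finitely chromatic.

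\noindent 3) $f\sim g$ iff $f\rest X\sim g\rest X$ for every countable $X\subseteq P$.
\end{claim}

\begin{proof}
1) Some $n<\omega$ bounds the number of pieces needed for the finite subsets of $P$, since otherwise a countable union of finite sets contradicts the assumption. By compactness \cite{dBE}, $n$ pieces suffice for $P$.

2) If $f\approx g$, use the pieces $D$ and $P\setminus D$. The finitely chromatic relations are closed under subsets and finite unions, so ``only if'' follows. Conversely, let $X_0,\dots,X_{n-1}$ be a suitable partition. Let $h_k$ agree with $g$ on $\bigcup_{m<k}X_m$ and with $f$ elsewhere. Then $h_k,h_{k+1}$ differ only inside $X_k$, where they agree with $f,g$ respectively. So $f=h_0\approx\dots\approx h_n=g$.

3) By (1) and (2).
\end{proof}

\begin{definition}\label{e3}
The vocabulary of $\gk_\theta$ has unary predicates $P,I,J$ and binary predicates $\pi,E,C_i,R_{i,j}$ $(i,j<\theta)$. A structure $M$ belongs to $\gk_\theta$ when:
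\begin{enumerate}
\item[(a)] $P^M,I^M,J^M$ partition $M$, and the $R^M_{i,j}$ are relations on $P^M$;
\item[(b)] $\pi^M$ is a function from $J^M$ onto $I^M$; if $\pi^M(s)=t$ we call $s$ a \emph{node over} $t$;
\item[(c)] $E^M$ is a graph on $J^M$ without cycles, and its connected components are the fibres of $\pi^M$;
\item[(d)] the $C^M_i$ partition $J^M\times P^M$; so a node $s$ gives a colouring $f^M_s$, where $f^M_s(x)=i$ iff $(s,x)\in C_i^M$;
\item[(e)] if $s\,E^M s'$ then $f^M_s\approx f^M_{s'}$.
\end{enumerate}
\end{definition}

\begin{claim}\label{e4}
$\gk_\theta$ is an a.e.c. with $\LST$-number $\theta$, axiomatized by a sentence of $\bbL_{\theta^+,\omega}$. It has disjoint amalgamation, JEP and no maximal models.
\end{claim}

\begin{proof}
The clauses of \ref{e3} are expressible in $\bbL_{\theta^+,\omega}$ and are preserved by unions of chains. A subset of a model is a submodel iff it is closed under $\pi$ and meets the fibre over each of its members from $I$ in a subtree. So every set $A$ lies in a submodel of cardinality $\le|A|+\aleph_0$. We can always add to $P$ a point to which every node gives the colour $0$. It remains to prove amalgamation.

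Let $M_0\subseteq M_1,M_2$ with $M_1\cap M_2=M_0$, and write $P_\ell,I_\ell,J_\ell$ for the sorts of $M_\ell$. The universe of $N$ and its predicates $P,I,J,\pi,E,R_{i,j}$ are the unions of those of $M_1$ and $M_2$. Two trees which meet in a subtree have a tree as their union, so (a)--(c) hold.

Let $\ell\in\{1,2\}$ and $s\in J_\ell$. Put $f^N_s\rest P_\ell=f^{M_\ell}_s$. If $\pi(s)\in I_0$, let $r(s)$ be the node of $J_0$ nearest to $s$, and let $f^N_s$ agree with $f^{M_{3-\ell}}_{r(s)}$ on $P_{3-\ell}\setminus P_0$. If $\pi(s)\notin I_0$, let $f^N_s$ be $0$ there. For $s\in J_0$ we have $r(s)=s$, so the two values of $\ell$ give the same colouring.

To check (e), take an edge $\{s,s'\}$ of $M_\ell$, and let $D$ be the set on which $f^N_s,f^N_{s'}$ differ. If the edge is not in $M_0$, then $r(s)=r(s')$ or both are undefined. So $D\subseteq P_\ell$, and we use (e) in $M_\ell$. If the edge is in $M_0$, let $x,y\in D$. If both lie in $P_1$, or both in $P_2$, use (e) in that model. Otherwise no $R_{i,j}$ holds of $(x,y)$, so the pair is a conflict of neither colouring.
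\end{proof}

For $M\subseteq N$ in $\gk_\theta$ and a sequence $\bar a$ from $N$, the \emph{hull} of $(\bar a,M,N)$ is the substructure $H$ of $N$ obtained from $M\cup\bar a$ by adding the $\pi$-images of its nodes and the paths between any two of its nodes lying in one fibre. Call $t\in H\cap I^N$ \emph{bare} when $H$ has no node over $t$.

\begin{claim}\label{e5}
1) Let $H_\ell$ be the hull of $(\bar a_\ell,M,N_\ell)$ for $\ell=1,2$. The two triples have the same type iff there is an isomorphism $h:H_1\to H_2$ over $M$ with $h(\bar a_1)=\bar a_2$ such that
\begin{enumerate}
\item[$\circledast$] if $t\in H_1$ is bare, $s_1\in N_1$ is over $t$ and $s_2\in N_2$ is over $h(t)$, then $f_{s_1}\sim f_{s_2}\circ h$ as colourings of $P^{H_1}$.
\end{enumerate}
2) The types of $\gk_\theta$ are countably determined.
\end{claim}

\begin{proof}
1) By \ref{e3}(c),(e), the choice of $s_1,s_2$ in $\circledast$ does not matter. The stated condition is an equivalence relation on triples. It holds between a triple and its image under an embedding over $M$, because paths are unique. This proves ``only if''.

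For ``if'', identify $H_1$ with $H_2$ through $h$, and call it $H$. For each bare $t$ choose nodes $s_1^t\in N_1$, $s_2^t\in N_2$ over $t$, and colourings $g_0\approx\dots\approx g_n$ of $P^H$ leading from $f_{s^t_1}\rest P^H$ to $f_{s^t_2}\rest P^H$. Add to $H$ a path of $n+1$ nodes over $t$ carrying these colourings. Doing this for all bare $t$ gives a model $N^*\in\gk_\theta$. For $\ell=1,2$ the set $H\cup\{s^t_\ell:t\text{ bare}\}$ is a submodel of $N_\ell$, and it embeds into $N^*$ over $H$. So the types are equal.

2) Assume all the countable restrictions agree. Their hulls form directed families with unions $H_1,H_2$. An isomorphism of hulls as in (1) is unique when it exists. So the isomorphisms for the countable restrictions cohere, and their union is an isomorphism $h:H_1\to H_2$. Let $t\in H_1$ be bare and $X\subseteq P^{H_1}$ countable. The hull of some countable restriction includes $X\cup\{t\}$, and $t$ is bare there too. So $f_{s_1}\rest X\sim(f_{s_2}\circ h)\rest X$. Now \ref{e2}(3) gives $\circledast$.
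\end{proof}

A \emph{constraint} is a pair $(u,Z)$, where $u$ is a finite set of variables and $Z\subseteq{}^u\theta$. An assignment of values from $\theta$ to the variables \emph{satisfies} it when its restriction to $u$ belongs to $Z$.

\begin{claim}\label{e6}
Assume
\begin{enumerate}
\item[(a)] $\kappa=\cf(\kappa)>\aleph_0$ and $\lambda\ge\aleph_0$;
\item[(b)] $\langle T_\alpha:\alpha\le\kappa\rangle$ is an increasing continuous sequence of sets of constraints;
\item[(c)] for $\alpha<\kappa$ the set $T_\alpha$ is satisfiable and $|T_\alpha|\le\lambda$;
\item[(d)] $T_\kappa$ is not satisfiable.
\end{enumerate}
Then $\gk_\theta$ is not $(\lambda,\kappa)$-compact, even for types of single elements.
\end{claim}

\begin{proof}
Let $P_\alpha=[T_\alpha]^{<\aleph_0}$. For $x\in P_\kappa$ let $\langle a_{x,i}:i<\theta\rangle$ list, possibly with repetitions, the assignments to the variables of $x$ which satisfy $x$. There is at least one, by (c). Let $x\,R_{i,j}\,y$ iff $a_{x,i}$ and $a_{y,j}$ disagree on a common variable. Let $M_\alpha$ be the $\theta$-system $P_\alpha$, with $I=J=\emptyset$.

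For $\alpha<\kappa$ fix an assignment satisfying $T_\alpha$. Choose $f_\alpha:P_\alpha\to\theta$ such that each $a_{x,f_\alpha(x)}$ is a restriction of this assignment. Then $\Gamma_{f_\alpha}=\emptyset$. Extend $M_\alpha$ to $N_\alpha$ by adding one $t\in I$ and one node over it, with the colouring $f_\alpha$. Let $p_\alpha=\tp(t,M_\alpha,N_\alpha)$.
\step1{$p_\beta\rest M_\alpha=p_\alpha$ for $\alpha<\beta<\kappa$.}
[Why? Neither $f_\alpha$ nor $f_\beta\rest P_\alpha$ has conflicts, so $f_\alpha\approx f_\beta\rest P_\alpha$. Apply \ref{e5}(1).]

Suppose that $\tp(t',M_\kappa,N)$ extends every $p_\alpha$. Then $t'\in I^N$. Choose a node $s$ over $t'$ and let $f=f^N_s\rest P_\kappa$.
\step2{$\Gamma_f$ is finitely chromatic.}
[Why? By \ref{e5}(1) we have $f\rest P_\alpha\sim f_\alpha$, so by \ref{e2}(2) the relation $\Gamma_f$ is finitely chromatic on $P_\alpha$. By (a), each countable subset of $P_\kappa$ lies in some $P_\alpha$ with $\alpha<\kappa$. Apply \ref{e2}(1).]

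Take a finite partition witnessing $(*)_2$. Since $(P_\kappa,\subseteq)$ is directed, one of the pieces, say $X$, is cofinal in it. The assignments $a_{x,f(x)}$ for $x\in X$ are pairwise compatible, because $\Gamma_f\cap X^2=\emptyset$. Their union satisfies $T_\kappa$, because $X$ is cofinal. This contradicts (d).
\end{proof}

\begin{theorem}\label{e7}
For every $\theta\ge\aleph_0$ the a.e.c. $\gk_\theta$ satisfies:
\begin{enumerate}
\item[(a)] $\LST(\gk_\theta)=\theta$, and it has disjoint amalgamation, JEP and no maximal models;
\item[(b)] its types are countably determined;
\item[(c)] for regular $\kappa>\aleph_0$ the following are equivalent:
\begin{enumerate}
\item[$(\alpha)$] $\gk_\theta$ is $(2^\kappa,\kappa)$-compact,
\item[$(\beta)$] there is a uniform $\theta^+$-complete ultrafilter on $\kappa$,
\item[$(\gamma)$] every a.e.c. with amalgamation and $\LST$-number $\le\theta$ is $\kappa$-compact;
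\end{enumerate}
\item[(d)] for regular $\kappa>\aleph_0$ and $\lambda\ge\kappa+\theta$, it is $(\lambda,\kappa)$-compact iff every increasing $\kappa$-chain of satisfiable $\bbL_{\theta^+,\omega}$-theories of cardinality $\le\lambda$ has a satisfiable union;
\item[(e)] it is not $(\aleph_0,\aleph_1)$-compact.
\end{enumerate}
\end{theorem}

The implication $(\beta)\Rightarrow(\gamma)$, which says that the failure is maximal, is from \cite[\S2]{Sh:932}. We first supply a proof of it.

\begin{claim}\label{e8}
If $\gk$ has amalgamation, $\LST(\gk)\le\theta$ and $D$ is a uniform $\theta^+$-complete ultrafilter on the regular cardinal $\kappa$, then $\gk$ is $\kappa$-compact.
\end{claim}

\begin{proof}
By \cite[4.3]{Bo}, ultraproducts by $D$ preserve membership in $\gk$, the order $\le_\gk$ and $\le_\gk$-embeddings, and the diagonal map is a $\le_\gk$-embedding. Let $M_\alpha,p_\alpha$ be as in \ref{z1}. By amalgamation, some $N\ge_\gk M_\kappa$ contains a realization $\bar a_\alpha$ of each $p_\alpha$. Regard $N$ as a submodel of $N^\kappa/D$, and let $\bar a=\langle\bar a_\beta:\beta<\kappa\rangle/D$.

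Fix $\alpha$. For each $\beta\in[\alpha,\kappa)$ there are $N_\beta\ge_\gk N$ and a $\le_\gk$-embedding $h_\beta:N\to N_\beta$ over $M_\alpha$ with $h_\beta(\bar a_\alpha)=\bar a_\beta$. As $[\alpha,\kappa)\in D$, the map $b\mapsto\langle h_\beta(b)\rangle_\beta/D$ embeds $N$ over $M_\alpha$ into $\prod_\beta N_\beta/D\ge_\gk N^\kappa/D$. It sends $\bar a_\alpha$ to $\bar a$. So $\bar a$ realizes $p_\alpha$.
\end{proof}

\begin{proof}[Proof of \ref{e7}]
Clauses (a) and (b) are \ref{e4} and \ref{e5}(2).

\emph{Clause (e).} Let $T_\alpha$ say that the variables $v_\xi$ $(\xi<\alpha)$ have pairwise distinct values below $\omega$, and apply \ref{e6}.

\emph{Clause (c).} By \ref{e8} only $(\alpha)\Rightarrow(\beta)$ remains. If $\kappa\le\theta$ then $(\alpha)$ fails: apply \ref{e6} to one variable $v$, with $T_\beta$ consisting of the constraints $v\in[\alpha,\kappa)$ for $\alpha<\beta$. So let $\kappa>\theta$. Take a variable $v_g$ for each $g\in{}^\kappa\theta$. For finite $u\subseteq{}^\kappa\theta$ and $\alpha<\beta$, put into $T_\beta$ the constraint
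\[
\text{there is }\xi\in[\alpha,\kappa)\text{ such that }v_g=g(\xi)\text{ for all }g\in u.
\]
For $\beta<\kappa$ the assignment $v_g=g(\beta)$ satisfies $T_\beta$, and $|T_\beta|\le2^\kappa$. By $(\alpha)$ and \ref{e6}, some assignment $v_g=i_g$ satisfies $T_\kappa$. Then the sets $g^{-1}\{i_g\}$ together with the end segments of $\kappa$ have the finite intersection property. An ultrafilter containing them is uniform. It contains a piece of every partition of $\kappa$ into $\le\theta$ pieces, so it is $\theta^+$-complete.

\emph{Clause (d).} First let $\langle\Sigma_\alpha:\alpha\le\kappa\rangle$ be a chain of theories which is a counterexample; we may assume it is continuous. Push negations inward and Skolemize each sentence, so that the sentences are built from literals by $\forall$, $\bigwedge_{i<\theta}$ and $\bigvee_{i<\theta}$. Add an individual constant. Take a variable $v_\varphi$ for each closed literal and each closed instance $\varphi$ of a subformula of a member of $\Sigma_\kappa$. When $\varphi$ is a disjunction, take also a variable $w_\varphi$. Read $v_\varphi=1$ as ``$\varphi$ is true'', and let $T_\alpha$ say:
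\begin{enumerate}
\item[(i)] of a closed atomic formula and its negation exactly one is true, and the closed instances of the equality axioms hold;
\item[(ii)] the conjuncts of a true conjunction, and the instances of a true universal sentence, are true;
\item[(iii)] if $\varphi=\bigvee_i\varphi_i$ is true and $w_\varphi=i$, then $\varphi_i$ is true;
\item[(iv)] the members of $\Sigma_\alpha$ are true.
\end{enumerate}
These are $\le\lambda$ constraints. A model of $\Sigma_\alpha$ gives an assignment satisfying them, and such an assignment gives a term model of $\Sigma_\alpha$. So \ref{e6} applies.

Conversely, assume the chain compactness of $\bbL_{\theta^+,\omega}$. Let $p_\alpha=\tp(\bar a_\alpha,M_\alpha,N_\alpha)$ be as in \ref{z1}, with $\|N_\alpha\|\le\lambda$. Take constants $\bar c$ and $d_b$ $(b\in M_\kappa)$. Let $\Sigma_\beta$ consist of the axiom of $\gk_\theta$ and, for each $\alpha<\beta$, the diagram of $N_\alpha$ in fresh constants, with equations identifying $\bar a_\alpha$ with $\bar c$ and each $b\in M_\alpha$ with $d_b$. For $\beta<\kappa$, repeated amalgamation extends $N_\beta$ to a model of $\Sigma_\beta$. In a model of $\Sigma_\kappa$ the sequence $\bar c$ realizes an upper bound of the $p_\alpha$.
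\end{proof}

For $\mu\ge\delta>\aleph_0$, the cardinal $\mu$ is $\delta$-\emph{strongly compact} when every $\mu$-complete filter extends to a $\delta$-complete ultrafilter. It is \emph{almost strongly compact} when this holds for all $\delta<\mu$.

\begin{conclusion}\label{e9}
1) A cardinal $\mu>\theta$ is $\theta^+$-strongly compact iff $\gk_\theta$ is $\kappa$-compact for every regular $\kappa\ge\mu$.

\noindent 2) The following are equivalent:
\begin{enumerate}
\item[(a)] every a.e.c. with amalgamation is $\kappa$-compact for all large enough regular $\kappa$;
\item[(b)] the same for those which also have JEP and countably determined types;
\item[(c)] there is a proper class of almost strongly compact cardinals.
\end{enumerate}
3) If there is no measurable cardinal, $\gk_{\aleph_0}$ is $\kappa$-compact only for $\kappa=\aleph_0$.
\end{conclusion}

\begin{proof}
Usuba \cite[1.2]{Us}, extending a theorem of Ketonen, proved that $\mu$ is $\delta$-strongly compact iff every regular $\kappa\ge\mu$ carries a uniform $\delta$-complete ultrafilter. With \ref{e7}(c) this gives (1). It also shows that each of (2)(a), (2)(b) holds iff for every $\theta$ there is a $\theta^+$-strongly compact cardinal $\mu_\theta$. This is equivalent to (2)(c), since a cardinal closed under $\theta\mapsto\mu_\theta$ is almost strongly compact. Part (3) is immediate from \ref{e7}(c).
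\end{proof}

\section{Compactness of types in a.e.c. admitting intersections}

An a.e.c. \emph{admits intersections} when every subset of a model is included in a least $\le_\gk$-submodel. In $\gk_\theta$ this fails, as no node over $t$ is preferred. Here we obtain maximal failure with this property, by a different construction.

\begin{theorem}\label{b1}
For every $\theta\ge\aleph_0$ there is an a.e.c. $\gk'_\theta$ such that:
\begin{enumerate}
\item[(a)] $\LST(\gk'_\theta)=\theta$, and it has amalgamation and JEP and admits intersections;
\item[(b)] if $\kappa>\aleph_0$ is regular and $\gk'_\theta$ is $(2^{\kappa+\theta},\kappa)$-compact, then there is a uniform $\theta^+$-complete ultrafilter on $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
We add finite sets by symmetric difference. So $G=[\theta]^{<\aleph_0}$ is a vector space over $\bbF_2$. A \emph{linear system} consists of a set $V$ of unknowns and a set $Q$ of equations, where each $q\in Q$ has unknowns $x_q,y_q\in V$ and a linear map $L_q:G\times G\to\bbF_2$. For $u\in G^V$ define $\partial u\in\bbF_2^Q$ by $(\partial u)(q)=L_q(u(x_q),u(y_q))$.

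A model in $\gk'_\theta$ consists of a linear system, a set $I$, and:
\begin{enumerate}
\item[(i)] pairwise disjoint non-empty sets $H_{t,x}$ $(t\in I,x\in V)$, each with a free transitive action of $G$;
\item[(ii)] for $t\in I$, $q\in Q$, a function $\varphi_{t,q}:H_{t,x_q}\times H_{t,y_q}\to\bbF_2$ such that $\varphi_{t,q}(a+g,a'+g')=\varphi_{t,q}(a,a')+L_q(g,g')$.
\end{enumerate}
The vocabulary has predicates for the sorts, for $\varphi$, and for each set $\{q:L_q(g,g')=1\}$. It has function symbols for $q\mapsto x_q$, $q\mapsto y_q$, for the projections of $H_{t,x}$ to $t$ and to $x$, and for the action of each $g\in G$. The class is closed under unions of chains. The least submodel including a given set is found by closing under the functions and then adding $H_{t,x}$ for all $t,x$ obtained. So this is an a.e.c. admitting intersections, with $\LST$-number $\theta$.

A choice of points $a_{t,x}\in H_{t,x}$ gives functions $c_t\in\bbF_2^Q$, where $c_t(q)=\varphi_{t,q}(a_{t,x_q},a_{t,y_q})$. They determine the model over its linear system and $I$, and any family of functions occurs. Moving the points $a_{t,x}$ by $u\in G^V$ adds $\partial u$ to $c_t$.

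To amalgamate $M_1,M_2$ with $M_1\cap M_2=M_0$, choose the points in $M_0$ and extend the choice to $M_1$ and to $M_2$. Take the union of the linear systems and the union of the sets $I$. Let $c_t(q)$ be as in $M_\ell$ if $t,q\in M_\ell$, and $0$ if there is no such $\ell$. This proves (a). We also have:
\step1{if $I^M=\emptyset$, the types over $M$ of members of $I$ correspond bijectively to the members of $\bbF_2^Q/\partial G^V$, and this commutes with restriction.}
[Why? The class of $c_t\rest Q^M$ is preserved by embeddings over $M$. It determines the least submodel including $M\cup\{t\}$ up to isomorphism over $M$.]

We turn to (b). Let $\Omega=\kappa\times\kappa$, $\Omega_\alpha=[\alpha,\kappa)^2$ and $V={}^\Omega\theta$. For $e:\theta\to\theta$ let $e_*:G\to G$ be the linear map sending $\{i\}$ to $\{e(i)\}$. Consider the following conditions on $u\in G^V$:
\begin{enumerate}
\item[(A)] $u(e\circ g)=e_*(u(g))$ for all $g\in V$ and $e:\theta\to\theta$;
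\item[(B)] $u(h\circ\pr_1)=u(h\circ\pr_2)$ for all $h:\kappa\to\theta$;
\item[(C$_\alpha$)] $u(g)\subseteq g[\Omega_\alpha]$ for all $g\in V$.
\end{enumerate}
For a finite set $Y$ of $\theta^+$-complete ultrafilters on $\Omega$, let
\[
u_Y(g)=\sum_{U\in Y}\{\textstyle\lim_Ug\},\qquad\displaystyle bY=\sum_{U\in Y}\big(\{\pr_1U\}+\{\pr_2U\}\big).
\]
Here $\lim_Ug$ is the value that $g$ takes $U$-almost everywhere. So $bY$ is a set of $\theta^+$-complete ultrafilters on $\kappa$, with an even number of members.
\step2{$Y\mapsto u_Y$ is a linear bijection onto the set of solutions of (A). Moreover $u_Y$ satisfies (B) iff $bY=\emptyset$, and it satisfies (C$_\alpha$) iff $\Omega_\alpha\in U$ for all $U\in Y$.}
[Why? Clearly $u_Y$ satisfies (A). For surjectivity we use the argument of {\L}o\'s and Eda, see \cite[Ch.~III]{EM}. Let $u$ satisfy (A). Define $m:\cP(\Omega)\to\bbF_2$ by $m(X)=1$ iff $1\in u(\chi_X)$, where $\chi_X$ is the characteristic function. Applying (A) with $e=\chi_B$ gives
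\[
m(g^{-1}[B])=|u(g)\cap B|\bmod2\qquad(B\subseteq\theta).
\]
So $m$ determines $u$. Also, among $\le\theta$ pairwise disjoint sets only finitely many have value $1$, and the value of their union is the sum of their values. Hence the sets all of whose subsets have value $0$ form a $\theta^+$-complete ideal, and the quotient of $\cP(\Omega)$ by it has no infinite antichain. So the quotient is finite. Its atoms have value $1$, and they give a finite set $Y$ of $\theta^+$-complete ultrafilters with $m(X)=|\{U\in Y:X\in U\}|\bmod2$. Thus $u=u_Y$. For injectivity and the two equivalences, evaluate at a function $g$ (or $h$) with distinct limits along the finitely many ultrafilters involved. For (C$_\alpha$), choose it so that also $g[\Omega_\alpha]\cap g[\Omega\setminus\Omega_\alpha]=\emptyset$.]

From now on we identify $Y$ with $u_Y$. We write $[\alpha,\beta]$ for the singleton of the principal ultrafilter at $(\alpha,\beta)$, and $[\alpha]$ for the singleton of the principal ultrafilter at $\alpha$.

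Each instance of (A), (B), (C$_\alpha$) says that some pair $(u(x),u(y))$ lies in a subspace of $G\times G$. So it is expressed by $\le\theta$ conditions $(\partial u)(q)=0$. Give level $0$ to the equations expressing (A) and (B), and level $\alpha$ to those expressing (C$_\alpha$). For $\beta\le\kappa$ let $Q_\beta$ be the set of equations of level $<\beta$, and let $M_\beta$ be $(V,Q_\beta)$ with $I=\emptyset$. This is an increasing continuous chain of models of cardinality $\le2^{\kappa+\theta}$.

For $\beta<\kappa$ define $c_\beta$ on $Q_{\beta+1}$ by $c_\beta(q)=(\partial[\alpha,\beta])(q)$, where $\alpha$ is the level of $q$.
\step3{$c_\beta+c_\gamma=\partial[\beta,\gamma]$ on $Q_{\beta+1}$ for $\beta\le\gamma<\kappa$.}
[Why? For $\alpha\le\beta$ the sum $[\alpha,\beta]+[\beta,\gamma]+[\alpha,\gamma]$ satisfies (A), (B) and (C$_\alpha$). So every equation of level $\alpha$ vanishes on it.]

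Hence the functions $c_\beta\rest Q_\beta$ define an increasing chain of types. By the assumption of (b) it has an upper bound. By $(*)_1$ and $(*)_3$ there are $c\in\bbF_2^{Q_\kappa}$ and $w_\beta\in G^V$ such that $c+c_\beta=\partial w_\beta$ on $Q_{\beta+1}$. So for $\beta\le\gamma$ the sum $w_\beta+w_\gamma+[\beta,\gamma]$ satisfies (A), (B) and (C$_\beta$). Let $Y_\beta=w_0+w_\beta$. By $(*)_2$:
\step4{$Y_\beta$ is a finite set of $\theta^+$-complete ultrafilters, $bY_\beta=[0]+[\beta]$, and for $\beta\le\gamma$ every member of $Y_\beta+Y_\gamma$ contains $\Omega_\beta$.}
It follows that the finite sets $\{U\in Y_\beta:\Omega_\beta\notin U\}$ increase with $\beta$. As $\cf(\kappa)>\aleph_0$, they are eventually equal to some $Y$. For all large $\beta$, every member of
\[
bY+[0]=b(Y_\beta+Y)+[\beta]
\]
contains $[\beta,\kappa)$. The left side does not depend on $\beta$, and it has an odd number of members. Any one of them is a uniform $\theta^+$-complete ultrafilter on $\kappa$.
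\end{proof}

\section{On the compactness spectrum of an a.e.c.}

To prescribe $\Inc(\gk)$ we must also prove compactness at the other cardinals, and amalgamation creates many unwanted chains. We arrange that types behave as quantifier free types over all the models added for the sake of amalgamation. Only chains in a given class, which need not have amalgamation, will matter.

\begin{definition}\label{c1}
Let $\langle Q_\alpha:\alpha<\delta\rangle$ be an increasing sequence of sets, and $\cI$ an ideal, possibly improper, on a set including them. Let $g_\alpha$ be a function with domain $Q_\alpha$. The sequence $\langle g_\alpha:\alpha<\delta\rangle$ is \emph{coherent} when $g_\alpha=g_\beta\rest Q_\alpha$ modulo $\cI$ for all $\alpha<\beta$. It is \emph{trivial} when there is a function $g$ on $\bigcup_\alpha Q_\alpha$ such that $g_\alpha=g\rest Q_\alpha$ modulo $\cI$ for all $\alpha$. Subsets are identified with their characteristic functions.
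\end{definition}

\begin{claim}\label{c2}
Assume
\begin{enumerate}
\item[(a)] $\rho\subseteq\rho^+$ are relational vocabularies of cardinality $\le\theta$;
\item[(b)] $\ga$ is an a.e.c. in the vocabulary $\rho$, ordered by $\subseteq$, with $\LST(\ga)\le\theta$;
\item[(c)] $\cW$ is a class of finite $\rho^+$-structures, containing the empty one and closed under isomorphisms and substructures.
\end{enumerate}
Call a $\rho$-structure \emph{good} when it has a $\rho^+$-expansion all of whose finite substructures are in $\cW$. For $A\in\ga$ let $\cI(A)$ be the ideal on $A$ generated by the singletons and the good substructures.

Then there is an a.e.c. $\gk$ with amalgamation, JEP, no maximal models and $\LST(\gk)\le\theta$, such that for regular $\kappa$ the following are equivalent:
\begin{enumerate}
\item[$(\alpha)$] $\gk$ is $\kappa$-compact;
\item[$(\beta)$] for every increasing continuous chain $\langle A_\alpha:\alpha\le\kappa\rangle$ in $\ga$, every sequence of sets $X_\alpha\subseteq A_\alpha$ $(\alpha<\kappa)$ which is coherent modulo $\cI(A_\kappa)$ is trivial.
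\end{enumerate}
\end{claim}

\begin{proof}
Goodness passes to substructures, so $\cI(A)=\cI(B)\cap\cP(A)$ when $A\subseteq B$. We may assume that $\cW$ contains all one-element structures, since adding them does not change the ideals.

A model of $\gk$ has sorts $P,I,J$. The sort $P$ carries a $\rho$-structure and a graph. There are two kinds of models. In a \emph{thin} model $I=J=\emptyset$, the graph on $P$ is complete, and the $\rho$-structure is empty or belongs to $\ga$. In a \emph{full} model the $\rho$-structure and the graph are arbitrary, and we have, coded by relations:
\begin{enumerate}
\item[(i)] a tree on $J$, whose members we call nodes;
\item[(ii)] for each edge $e$ of the tree, a set $D_e\subseteq P$ and a $\rho^+$-expansion $W_e$ of the $\rho$-structure on $D_e$, in which every finite clique induces a member of $\cW$;
\item[(iii)] sets $X(t,s)\subseteq P$ for $t\in I$, $s\in J$, such that $X(t,s)\sd X(t,s')=D_e$ for every edge $e=\{s,s'\}$.
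\end{enumerate}
The union of a chain of thin models is thin. Any other chain is eventually full and has a full union. A subset of a full model is a full submodel as soon as it meets $J$ in a subtree. So, using (b), $\gk$ is an a.e.c. with $\LST(\gk)\le\theta$. We can always add a node, using $D_e=\emptyset$ for the new edge if there is one. So every model has a proper full extension.
\step1{$\gk$ has amalgamation.}
[Why? Let $M_0\subseteq M_1,M_2$; we may assume that $M_1,M_2$ are full. If $M_0$ is thin, choose a node $s_\ell\in M_\ell$. The submodels $M_0\cup\{s_\ell\}$ are isomorphic over $M_0$, as they have no edges and $I^{M_0}=\emptyset$. So we may assume that $M_0$ is full and that $M_1\cap M_2=M_0$. Take the unions of the sorts, of the $\rho$-structures, of the graphs, of the trees, and of the $D_e$ and $W_e$. Every clique lies in $M_1$ or in $M_2$, so (ii) holds. Fix a node $s_0\in M_0$. Let $X(t,s_0)$ be the union of those sets $X^{M_\ell}(t,s_0)$ which are defined. Clause (iii) then determines $X(t,s)$ along the path from $s_0$ to $s$. If $t,s\in M_\ell$ then this path lies in $M_\ell$, so the result extends $M_\ell$.]

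Now let $M$ be thin and $\bar a=\bar c{}^\frown\langle t_k:k<n\rangle$, with $\bar c$ a finite sequence from $P$ and $t_k\in I$. Fix the structure on $M\cup\bar a$. A full extension and a node $s$ in it give sets $X_k=X(t_k,s)\cap(M\cup\bar c)$. They determine the submodel $M\cup\bar a\cup\{s\}$, hence the type of $\bar a$ over $M$.
\step2{$\langle X_k:k<n\rangle$ and $\langle X'_k:k<n\rangle$ give the same type iff there is $D\subseteq M\cup\bar c$ with $D\cap M\in\cI(M)$ such that $X'_k=X_k\sd D$ for all $k<n$.}
[Why? If the types are equal, we may assume that both sequences come from nodes $s,s'$ of one model. Take the symmetric difference of the sets $D_e$ along the path from $s$ to $s'$, and intersect it with $M\cup\bar c$. Each $D_e\cap M$ is good, because $M$ is a clique. Conversely, partition $D$ into finitely many good sets. Join $s$ to $s'$ by a path with these sets as the $D_e$, and with expansions witnessing goodness as the $W_e$. The resulting model extends both $M\cup\bar a\cup\{s\}$ and $M\cup\bar a\cup\{s'\}$.]

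Apply $(*)_2$ with $n=1$ and $\bar c$ empty. A coherent sequence as in $(\beta)$ gives an increasing chain of types, and an upper bound of this chain trivializes it. So $(\alpha)\Rightarrow(\beta)$.

Assume $(\beta)$, and let $p_\alpha=\tp(\bar a_\alpha,M_\alpha,N_\alpha)$ be as in \ref{z1}, with $N_\alpha$ full. We may discard any proper initial segment of the chain. So one of the following cases applies.

\emph{Case 1: $M_\alpha\cup\bar a_\alpha$ contains a node for every $\alpha$.} Adding the paths between its nodes gives a submodel $H_\alpha$ of $N_\alpha$. For $\alpha<\beta$, the equality $p_\alpha=p_\beta\rest M_\alpha$ gives an embedding $H_\alpha\to H_\beta$ over $M_\alpha$ sending $\bar a_\alpha$ to $\bar a_\beta$. Such an embedding is unique, so these embeddings commute. Their direct limit extends $M_\kappa$, and in it the image of $\bar a_0$ realizes an upper bound.

\emph{Case 2: the $M_\alpha$ are thin and the $\bar a_\alpha$ contain no node.} The case $M_\kappa=\emptyset$ is trivial, so assume $M_0\ne\emptyset$. The quantifier free types of the $\bar a_\alpha$ increase. So, discarding an initial segment and renaming, $\bar a_\alpha=\bar a=\bar c{}^\frown\langle t_k:k<n\rangle$, the entries of $\bar c$ which lie in $M_\kappa$ lie in $M_0$, and the structures on $M_\alpha\cup\bar a$ increase. If $n=0$, add a node to their union and we are done.

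Otherwise let $\langle X_{\alpha,k}:k<n\rangle$ describe $p_\alpha$. By $(*)_2$ the sets $X_{\alpha,0}\cap M_\alpha$ are coherent, so by $(\beta)$ some $X\subseteq M_\kappa$ trivializes them. By $(*)_2$ we may change the descriptions so that $X_{\alpha,0}=X\cap M_\alpha$. Now for $\alpha<\beta$ the set $D$ witnessing $p_\alpha=p_\beta\rest M_\alpha$ must be empty. Hence $X_{\alpha,k}=X_{\beta,k}\cap(M_\alpha\cup\bar c)$ for every $k$. The model $M_\kappa\cup\bar a\cup\{s\}$ with $X(t_k,s)=\bigcup_\alpha X_{\alpha,k}$ gives an upper bound.
\end{proof}

Next we need, for a single $\kappa$, a failure at $\kappa$ which does not reflect to any smaller length.

\begin{claim}\label{c3}
For regular $\kappa>\aleph_0$ there are $\ell:\kappa\to\kappa$ with $\ell(0)=0$ and an ideal $\cK\supseteq[\kappa]^{<\aleph_0}$ on $\kappa$ such that, letting $Q_\beta=\{y:\ell(y)<\beta\}$ and working modulo $\cK$:
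\begin{enumerate}
\item[(a)] some sequence of sets $B_\beta\subseteq Q_\beta$ $(\beta<\kappa)$ is coherent and not trivial;
\item[(b)] for limit $\delta<\kappa$, every coherent sequence of functions $g_\beta$ on $Q_\beta$ $(\beta<\delta)$, with arbitrary values, is trivial.
\end{enumerate}
\end{claim}

\begin{proof}
As the domain of $\ell$ we may use any set of cardinality $\kappa$, provided that $\ell$ takes the value $0$. Note that (b) is automatic when $\cf(\delta)=\aleph_0$: take $\beta_n$ increasing to $\delta$, and let $g(y)=g_{\beta_n}(y)$ for the least $n$ with $y\in Q_{\beta_n}$.

The usual construction of an Aronszajn tree \cite[II.5]{Ku} gives injections $e_i:i\to\omega$ $(i<\omega_1)$, any two of which agree at all but finitely many points of their common domain. Regard $e_i$ as a subset of $i\times\omega$.
\step1{No $B\subseteq\omega_1\times\omega$ has $(B\cap(i\times\omega))\sd e_i$ finite for all $i$.}
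[Why? Otherwise all but finitely many of the sections $\{n:(\xi,n)\in B\}$ are singletons, since this holds below each $i$. Then one singleton occurs infinitely often below some $i$, although $e_i$ is injective.]

For $\kappa=\aleph_1$ use $\omega_1\times\omega$ with $\ell(i,n)=i$, the ideal of finite sets, and $B_i=e_i$.

For $\kappa>\aleph_1$ let $S=\{\varepsilon<\kappa:\cf(\varepsilon)=\aleph_1\}$. For $\varepsilon\in S$ let $c_\varepsilon:\omega_1\to\varepsilon$ be increasing and cofinal, with $c_\varepsilon(0)=0$. Use $S\times\omega_1\times\omega$ with $\ell(\varepsilon,i,n)=c_\varepsilon(i)$. Call $\{\varepsilon\}\times\omega_1\times\omega$ the $\varepsilon$-th column. Let $\cK$ consist of the sets which meet the $\varepsilon$-th column in a finite set for all large enough $\varepsilon\in S$.

For $\beta<\varepsilon$ let $i(\varepsilon,\beta)$ be the least $i$ with $c_\varepsilon(i)\ge\beta$. The sets
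\[
B_\beta=\bigcup\{\{\varepsilon\}\times e_{i(\varepsilon,\beta)}:\beta<\varepsilon\in S\}
\]
are coherent. Suppose that $B$ trivializes them. Let $h(\beta)<\kappa$ be such that $B\cap Q_\beta$ and $B_\beta$ differ finitely in every column from $h(\beta)$ on. As $S$ is stationary, some $\varepsilon\in S$ is closed under $h$. The $\varepsilon$-th column of $B$ contradicts $(*)_1$. So (a) holds.

For (b) let $\cf(\delta)>\aleph_0$. As $\kappa$ is regular, there is $\varepsilon_*\in(\delta,\kappa)$ such that any two of the $g_\beta$ differ finitely, on their common domain, in each column $\varepsilon\ge\varepsilon_*$. In such a column $\ell$ takes only countably many values below $\delta$, so they lie below some $\beta(\varepsilon)<\delta$. Let $g$ agree with $g_{\beta(\varepsilon)}$ in this column, and be arbitrary in the columns below $\varepsilon_*$. Then $g$ trivializes the sequence.
\end{proof}

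\begin{theorem}\label{c4}
Let $\theta\ge\aleph_0$, $a\subseteq\theta$, and let $\psi(x,y)$ be a formula of set theory. Let $\mathbf W$ be the class of regular $\kappa>\aleph_0$ such that for some ordinal $\gamma>\max\{\kappa,\theta\}$
\begin{enumerate}
\item[$\boxplus$] $V_\gamma\models\psi(\kappa,a)$ and there is no measurable cardinal in $(\theta,\gamma]$.
\end{enumerate}
Then $\mathbf W=\Inc(\gk)$ for some a.e.c. $\gk$ with amalgamation, JEP, no maximal models and $\LST(\gk)\le\theta$.
\end{theorem}

\begin{proof}
We define $\ga$ and $\cW$, and take $\gk$ from \ref{c2}.

\emph{Stage A: models of set theory.} A \emph{standard} structure is an expansion of $(V_{\gamma+\omega},\in)$, where $\kappa,\gamma$ are as in $\boxplus$, by:
\begin{enumerate}
\item[(i)] constants for the ordinals $i\le\theta$, for $a,\kappa,\gamma$, and for $v_n=V_{\gamma+n}$ $(n<\omega)$;
\item[(ii)] constants for some $\ell,\cK$ as in \ref{c3} for $\kappa$;
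\item[(iii)] a complete set of Skolem functions.
\end{enumerate}
We use one vocabulary $\sigma$ of cardinality $\theta$ for all of them. Let $\cZ$ be the class of $\sigma$-structures $Z$ elementarily equivalent to some standard structure, in which every member of $\theta^Z$ is one of the constants $i<\theta$ and every element belongs to some $v_n^Z$. This class is closed under elementary substructures and under direct limits of elementary embeddings. Call $Z\in\cZ$ \emph{ample} when for each $z\in Z$, every set of $\in^Z$-members of $z$ is coded by an element of $Z$.
\step1{An ample $Z\in\cZ$ is isomorphic to a standard structure.}
[Why? An $\in^Z$-descending $\omega$-sequence would lie inside some $v_n^Z$. Its range would be coded, contradicting foundation in $Z$. So we may assume that $Z$ is transitive. It computes power sets correctly, so its universe is $V_{\gamma+\omega}$ for $\gamma=\gamma^Z$. Also $\theta^Z=\theta$ and $a^Z=a$. The remaining demands are first order statements which $V_{\gamma+\omega}$ evaluates correctly. For \ref{c3}(b), note that it suffices to consider functions into $\kappa$.]
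\step2{If $Z$ is standard and $Z\prec Z'\in\cZ$, then $Z'=Z$.}
[Why? Let $b\in Z'$, say $Z'\models b\in v_n$. Then $U=\{X\subseteq V_{\gamma+n}:Z'\models b\in X\}$ is an ultrafilter. Every $g:V_{\gamma+n}\to\theta$ belongs to $Z$, and $Z'\models g(b)=i$ for some $i<\theta$. So $U$ is $\theta^+$-complete. If it were not principal, there would be a measurable $\mu$ with $\theta<\mu\le|V_{\gamma+n}|$. As $\mu$ is inaccessible we would get $\mu\le\gamma$, contrary to $\boxplus$. So $U$ is principal and $b\in Z$.]

For $z,z'\in Z$ let $z'\le_Zz$ mean that $z'$ is the value of a $\sigma$-term at $z$. Since we have pairs, this is a directed preorder. So the subsets of $Z$ which are not cofinal in it form a proper ideal $\cJ(Z)$.

\emph{Stage B: the class $\ga$.} A \emph{cut} of $Z\in\cZ$ is a set $Y$ of members of $\kappa^Z$ which contains $0$ and, with each $y$, every member $y'$ of $\kappa^Z$ such that $Z\models\ell(y')\le\ell(y)$. The cuts of a standard $Z$ are the sets $Q_\beta$ for $0<\beta\le\kappa$. Let $\rho$ have an $n$-place predicate for each $\sigma$-formula in $2n$ variables $(n\ge1)$. Evaluating these formulas at the coordinates makes any subset of $Z\times Z$ a $\rho$-structure. Let $\ga$ consist of the isomorphic copies of the structures $Z\times Y$, for $Z\in\cZ$ and $Y$ a cut of $Z$.

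Equalities between coordinates are among the predicates. So an embedding $Z\times Y\to Z'\times Y'$ has the form $(z,y)\mapsto(j(z),j(y))$, with $j:Z\to Z'$ elementary and $j[Y]\subseteq Y'$. Thus a chain in $\ga$ is, up to isomorphism, $\langle Z_\alpha\times Y_\alpha\rangle_\alpha$ with $Z_\alpha$ an elementary chain and $Y_\alpha$ increasing. Its union $\bigcup_\alpha Z_\alpha\times\bigcup_\alpha Y_\alpha$ is in $\ga$. If $Z'\prec Z$ then $Z'\times(Y\cap Z')\in\ga$. So \ref{c2}(b) holds.

\emph{Stage C: the class $\cW$.} A \emph{certificate} $C$ is an expansion of some $Z^C\in\cZ$ by a set $X^C$ of pairs, a constant $k$, a unary predicate $O$, a unary function $w$, and Skolem functions for the enlarged vocabulary $\sigma^+$, such that at least one of the following holds:
\begin{enumerate}
\item[(I)] $O$ is a set of members of $k$ which is not coded in $Z^C$;
\item[(II)] $Z^C\models k\in\cK$, and $w(y)\not\le_{Z^C}z$ whenever $(z,y)\in X^C$ and $Z^C\models y\notin k$.
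\end{enumerate}
The preorder in (II) still refers to $\sigma$-terms only. Each of (I), (II) depends only on the first order theory of $C$. So certificates are closed under elementary substructures and direct limits of elementary embeddings. Define $\rho^+$ from $\sigma^+$ as $\rho$ was defined from $\sigma$. Let $\cW$ consist of the empty structure and the copies of the finite substructures of the $\rho^+$-structures $X^C$.
\step3{A non-empty $\rho$-structure is good iff it embeds into the $\rho$-reduct of some $X^C$.}
[Why? ``If'' is clear. For ``only if'', fix an expansion witnessing goodness. Each non-empty finite subset $u$ embeds into some $X^{C_u}$, and we may take $C_u$ to be the Skolem hull of the coordinates of the image. The $\rho^+$-structure on $u$ specifies the complete type of these coordinates. So for $u\subseteq u'$ there is a unique elementary embedding $C_u\to C_{u'}$ matching them. Let $C$ be the direct limit.]

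For $X\subseteq Z\times Y$ let $X^y=\{z:(z,y)\in X\}$.
\step4{If $Z$ is not ample, then $Z\times Y$ is good. If $Z$ is standard, then
\[
X\in\cI(Z\times Y)\iff\{y\in Y:X^y\notin\cJ(Z)\}\in\cK.
\]}
[Why? The first statement follows from (I). Let $Z$ be standard. If $X$ satisfies the right side, let $k$ be the set displayed there. For $y\in Y\setminus k$ choose $w(y)$ lying below no member of $X^y$. Then (II) holds, so $X$ is good.

The right side defines an ideal containing the singletons. So it remains to show that a good $X$ satisfies it. This is clear unless some $X^y$ is cofinal, and then the $\sigma$-Skolem hull of the coordinates of $X$ is all of $Z$. So an embedding of $X$ into $X^C$, given by $(*)_3$, is induced by an elementary embedding $j:Z\to Z^C$. By $(*)_2$ it is onto. Hence (I) fails and (II) holds. Pulling back by $j$, we get $X^y\in\cJ(Z)$ for all $y$ outside the set $j^{-1}(k)\in\cK$.]

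So for standard $Z$ we can replace $X\subseteq Z\times Y$ by the function $y\mapsto X^y/\cJ(Z)$ from $Y$ to $\cP(Z)/\cJ(Z)$. Every such function occurs, and equality modulo $\cI(Z\times Y)$ becomes equality modulo $\cK$.

\emph{Stage D: the spectrum.} Let $\kappa\in\mathbf W$, and take a standard $Z$ with $\kappa^Z=\kappa$. Consider the chain $\langle Z\times Q_{1+\beta}:\beta\le\kappa\rangle$ and the sets $Z\times B_{1+\beta}$, with $B_\beta$ from \ref{c3}(a). They are coherent. If $X$ trivialized them, then $\{y:X^y\notin\cJ(Z)\}$ would trivialize the $B_\beta$, because $\cJ(Z)$ is proper. So $\kappa\in\Inc(\gk)$.

Now let $\mu\notin\mathbf W$ be regular. Let $\langle Z_\alpha\times Y_\alpha:\alpha\le\mu\rangle$ be an increasing continuous chain in $\ga$, and $\langle X_\alpha:\alpha<\mu\rangle$ a coherent sequence on it. If no $Z_\alpha$ with $\alpha<\mu$ is ample, the empty set trivializes the sequence, by $(*)_4$.

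Otherwise, by $(*)_1$ and $(*)_2$, after discarding an initial segment we may assume that every $Z_\alpha$ equals one standard $Z$. Let $\kappa=\kappa^Z$, so $\kappa\in\mathbf W$ and $\kappa\ne\mu$. Write $Y_\alpha=Q_{\beta_\alpha}$ with $\beta_\alpha$ minimal. If the $\beta_\alpha$ are constant from $\alpha_0$ on, then $X_{\alpha_0}$ trivializes the sequence. If they are not eventually constant, $\delta=\sup_{\alpha<\mu}\beta_\alpha\le\kappa$ has cofinality $\mu$, so $\delta<\kappa$. The $X_\alpha$ give functions on the $Q_{\beta_\alpha}$ which are coherent modulo $\cK$. By restriction we get a coherent sequence on all the $Q_\beta$, $\beta<\delta$. It is trivial by \ref{c3}(b), hence so is $\langle X_\alpha:\alpha<\mu\rangle$. By \ref{c2}, $\mu\notin\Inc(\gk)$.
\end{proof}

\begin{conclusion}\label{c5}
1) Assume that the measurable cardinals form a set. For a class $\mathbf W$ the following are equivalent:
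\begin{enumerate}
\item[(a)] $\mathbf W=\Inc(\gk)$ for some a.e.c. $\gk$ with amalgamation and JEP;
\item[(b)] $\mathbf W$ is a class of uncountable regular cardinals, $\Sigma_2$-definable with parameters.
\end{enumerate}
2) If there is a proper class of almost strongly compact cardinals, then (a) holds iff $\mathbf W$ is a set of uncountable regular cardinals.
\end{conclusion}

\begin{proof}
1) We use the standard fact that a property of $x$ is $\Sigma_2$ iff it can be written as ``$V_\gamma\models\psi(x)$ for some $\gamma$''. Moreover $\psi$ can be chosen so that if one $\gamma$ works then arbitrarily large ones do, by letting it assert that $\gamma=\beth_\gamma$. Given (b), choose $\theta$ above all the measurable cardinals and large enough for the parameter to be coded by some $a\subseteq\theta$. Then apply \ref{c4}.

Given (a), $\aleph_0\notin\mathbf W$ by amalgamation \cite[11.1]{Bal}. The class $\gk$ and its order are determined by their restriction to models of cardinality $\le\LST(\gk)$, which up to isomorphism is a set. Fix a chain of types as in \ref{z1}. Equality of types over its models, and the existence of an upper bound, are witnessed by models of cardinality $\le\|M_\kappa\|+\LST(\gk)$. So any $V_\gamma$ with $\gamma=\beth_\gamma$ which contains the parameter and triples representing the chain decides correctly whether it is a counterexample. Hence $\Inc(\gk)$ is $\Sigma_2$.

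2) $\Inc(\gk)$ is a set by \ref{e9}(2). Given a set $\mathbf W$, apply \ref{c4} with $\theta>\sup\mathbf W$, $a=\mathbf W$ and $\psi$ the formula $x\in y$. Here $\gamma=\theta+1$ is a witness in $\boxplus$.
\end{proof}

\begin{remark}\label{c6}
A class of cardinals defined by a second order sentence, even an infinitary one, is $\Sigma_2$, and so is its complement. So \ref{c5}(1) answers \ref{z2}(2), apart from the unavoidable compactness at $\aleph_0$. For example, if there is no measurable cardinal, then by \ref{c4} some a.e.c. with amalgamation and countable $\LST$-number fails compactness exactly at the $\aleph_\alpha$ with $\alpha$ odd. Another fails it exactly at the weakly compact cardinals.
\end{remark}

The following are left open.

\begin{question}
Which classes have the form $\Inc(\gk)$ for a tame $\gk$ with amalgamation?
\end{question}

\begin{question}
Can one a.e.c. with amalgamation be tame, admit intersections, and have maximal failure of compactness?
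\end{question}

\end{document}
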